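\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\CE}{CE}

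\begin{document}
\title{Simple restricted modules for Kac-Moody algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any symmetrizable Kac-Moody algebra of indefinite type. We construct simple restricted $\g$-modules from simple modules over an infinite family of finite dimensional Lie algebras. We then prove a normal form theorem. After finitely many gauge and Laplace transformations, from which it can be recovered, every simple restricted $\g$-module either arises from this construction or is a quotient of a parabolically induced module.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B67

\section{Introduction}

Kac-Moody algebras of finite and affine type have concrete models, and much of their representation theory rests on these models. Nothing comparable is available in indefinite type, where very few simple non-weight modules are known.

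All simple modules have been classified only for $\mathfrak{sl}_2$. There Block \cite{B} used localization to reduce the problem to irreducible differential operators with rational coefficients. For larger algebras one chooses a class of modules, such as weight modules with finite dimensional weight spaces \cite{M}, or modules that are free over the enveloping algebra of a Cartan subalgebra $\h$ (see \cite{N}, \cite{GNZ}). Cai, Tan and Zhao \cite{CTZ} proved that $U(\h)$-free modules of rank one exist only in types $A_l$ and $C_l$, so an infinite dimensional algebra calls for a different class. The natural one consists of the \emph{restricted} (or smooth) modules, in which each vector is killed by all but finitely many positive root spaces. These are the modules on which the Casimir operator $\Omega$ is defined.

We work over $\C$, and unmarked tensor products are taken over $\C$. We write $U(\fa)$ for the enveloping algebra of $\fa$, $S(V)$ for the symmetric algebra of $V$, and $M^{\fa}$ for the vectors of $M$ killed by $\fa$.

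Our starting point is that half of the structure considered in \cite{CTZ} survives in every type.

\begin{example}\label{EX}
Suppose the Cartan matrix is invertible. Let $H_1,\dots,H_l\in\h$ be dual to the simple roots, and let $\sigma_i$ be the automorphism $H_j\mapsto H_j-\delta_{ij}$ of $N=U(\h)$. For nonzero scalars $a_i$, the formulas
\[
H_i\cdot g=H_ig,\qquad e_i\cdot g=a_i\sigma_i(g)
\]
make $N$ a simple module over the Borel subalgebra, which acts through a finite dimensional quotient. In indefinite type this action does not extend to $\g$, by \cite{CTZ}. However, if $\g$ is symmetrizable, inducing $N$ to $\g$ and fixing the value of $\Omega$ gives a simple Whittaker module. This is the smallest case ($x=\rho^\vee$) of Theorem \ref{IND}.
\end{example}

For the Virasoro algebra, Mazorchuk and Zhao \cite{MZ} showed that every simple restricted module is a highest weight module or is induced from a simple module over a finite dimensional Lie algebra. For affine algebras, simple restricted modules are constructed in \cite{ALZ} and \cite{FGXZ}, and their depth is studied in \cite{CK} and \cite{Y}. In indefinite type, the simple restricted modules we know of in the literature are those obtained by parabolic induction and the Whittaker modules of \cite{BM}.

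In this paper we prove an analogue of the Mazorchuk-Zhao theorem for all symmetrizable Kac-Moody algebras of indefinite type. To each point $x$ of the fundamental chamber with finite stabilizer we attach a finite dimensional Lie algebra $\fa_x$. A simple $\fa_x$-module $N$ satisfying a semistability condition gives a simple $\g$-module $I_c(N)$ for every $c\in\C$. Conversely, let $M$ be any simple restricted module. As in Block's theorem, we allow coefficients in a ring of differential operators with rational coefficients, which we introduce by explicit transformations. Then $M$ can be brought either to the form $I_c(N)$ or to a quotient of a parabolically induced module, but not to both. The point $x$ is an invariant of $M$, and $M$ is recovered from its normal form as a socle.

The result has two limits. The normal form of $M$ is not unique, and we do not determine which normal forms with nonconstant coefficients come from simple $\g$-modules. Also, we reduce the parabolic case to \emph{simple} modules over a Levi subalgebra only in strictly hyperbolic type.

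Several ideas are borrowed. Minimizing a depth until a semistable character appears is the method of Moy and Prasad \cite{MP} for $p$-adic groups, and Lemma \ref{NULL} is a cohomological form of their intertwining argument. The filtration in Lemma \ref{TOP} follows Kostant \cite{Ko2} and Skryabin \cite{S}. For root vectors, Lemma \ref{CENT} is contained in Theorem A of Marquis \cite{Ma}.

Section 2 fixes notation and introduces a convex function on the Tits cone, which takes the place of the depth. The modules $I_c(N)$ are shown to be simple in Theorem \ref{IND} of Section 3, and the transformations are defined in Section 4. Our main result is Theorem \ref{MAIN} in Section 5. Section 6 completes the reduction to finite dimensional Lie algebras in strictly hyperbolic type, which includes all indefinite algebras of rank $2$ (Theorem \ref{HYP}).

\section{Preliminaries}

We follow \cite{Ka}. Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type, and let $\g=\g(A)=\n_-\oplus\h\oplus\n_+$. As usual, $e_i,f_i$ are the Chevalley generators, $\alpha_i$ and $\alpha_i^\vee$ the simple roots and coroots, $\Delta_+$ the set of positive roots, $Q\supset Q_+$ the root lattice and its positive part, and $W=\langle s_1,\dots,s_l\rangle$ the Weyl group.

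Let $(\cdot|\cdot)$ be the standard invariant form, and let $h_\lambda\in\h$ correspond to $\lambda\in\h^*$. Let $y\mapsto y^*$ be the standard antilinear anti-involution with $e_i^*=f_i$. The Hermitian form $\langle y,z\rangle=(y|z^*)$ is positive definite on $\n_-\oplus\n_+$ \cite[Theorem 11.7]{Ka}. The root space decomposition is orthogonal for this form, and $\ad y^*$ is adjoint to $\ad y$. The operator $\Omega$ commutes with $\g$ on restricted modules \cite[Theorem 2.6]{Ka}. It is a scalar on each simple one, since such a module has countable dimension.

Put $\mathbb A=\Hom(Q,\R)$, and define $\rho^\vee\in\mathbb A$ by $\alpha_i(\rho^\vee)=1$ for all $i$. Let $C=\{x\mid\alpha_i(x)\geq0\text{ for all }i\}$, let $X^\circ$ be the interior of the Tits cone $WC$, and set $C^\circ=C\cap X^\circ$. By \cite[Proposition 3.12]{Ka}:
\begin{itemize}
\item the Tits cone consists of the points at which only finitely many positive roots are negative, and $C$ is a fundamental domain in it;
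\item a point of $C$ lies in $C^\circ$ exactly when its stabilizer is finite.
\end{itemize}
If $x\in X^\circ$, then $x-\varepsilon\rho^\vee$ lies in the Tits cone for small $\varepsilon$. A compact subset of $X^\circ$ lies in the convex hull of finitely many points of $X^\circ$. Hence there are $\varepsilon,b>0$ such that, for all $x$ in this compact set,
\begin{equation}\label{LF}
\alpha(x)\geq\varepsilon\hgt\alpha-b\qquad(\alpha\in\Delta_+).
\end{equation}

Since $A$ is indefinite, we can fix $\delta\in Q_+$ with positive coefficients and $\delta(\alpha_i^\vee)<0$ for all $i$. The elements $w\delta$ $(w\in W)$ are distinct positive roots, and $w\delta-\delta\in Q_+$ \cite[Proposition 3.12, Theorems 4.3 and 5.4]{Ka}. Define
\[
\Phi(x)=\sum_{w\in W}e^{-(w\delta)(x)},\qquad \nu_x=-d\Phi(x)=\sum_{w\in W}e^{-(w\delta)(x)}\,w\delta .
\]

\begin{lemma}\label{PHI}
\begin{enumerate}[(1)]
\item The function $\Phi:\mathbb A\to(0,\infty]$ is $W$-invariant and lower semicontinuous. It is finite and smooth on $X^\circ$, and infinite on $C\setminus C^\circ$.
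\item For distinct $x,x'\in X^\circ$ we have $\Phi(x')>\Phi(x)-\nu_x(x'-x)$.
\item For $x\in C^\circ$, all coefficients of $\nu_x$ are positive, and $\nu_x(\alpha_i^\vee)\leq0$ with equality exactly when $\alpha_i(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum of positive continuous functions is lower semicontinuous. The number of elements of $Q_+$ of height $n$ is polynomial in $n$, so by \eqref{LF} the series and its derivatives converge locally uniformly on $X^\circ$. At a point with infinite stabilizer, infinitely many terms are equal. This gives (1).

As $s_i\delta-\delta$ is a nonzero multiple of $\alpha_i$, the set $W\delta$ spans $\mathbb A^*$. So $\Phi$ is strictly convex, which is (2). For (3), use $s_i\nu_x=\nu_x$ when $\alpha_i(x)=0$, and otherwise apply (2) to $x'=s_ix=x-\alpha_i(x)\alpha_i^\vee$.
\end{proof}

A point $x\in X^\circ$ grades $\g$ by the spaces $\g[r]=\bigoplus_{\alpha(x)=r}\g_\alpha$, with $\h\subseteq\g[0]$. Put
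\[
\p_x=\g[\geq0],\qquad \fk_x=\g[>1],\qquad V_x=\g[1],\qquad \fa_x=\p_x/\fk_x .
\]
By \eqref{LF}, $\fa_x$ is finite dimensional. The space $V_x$ is an abelian ideal in it, and $V_x$ commutes there with the image of $\g[>0]$.

Now let $x\in C^\circ$ and $J=\{j\mid\alpha_j(x)=0\}$. Let $L$ be the reductive group generated by the torus $T=\Hom(Q,\C^*)$ and the root subgroups of $\pm\alpha_j$, $j\in J$. It acts on each $\g[r]$. Write $\cone S$ for the set of nonnegative real combinations of a set $S$. We fix $\mu=\mu_x\in Q$ which has the properties of $\nu_x$ in Lemma \ref{PHI}(3) and satisfies
\[
\mu\in\cone S\iff\nu_x\in\cone S\qquad\text{for every set $S$ of weights of }V_x .
\]
Such a $\mu$ exists, because these conditions follow from prescribing the signs ($+$, $0$ or $-$) of finitely many rational linear forms. It is a character of $L$.

Let $\cF_x$ be the set of $L$-semi-invariants in $S(V_x)$ whose weight is $n\mu$ for some $n>0$. For a field $k\supseteq\C$, a linear map $\chi:V_x\to k$ is \emph{semistable} if $f(\chi)\neq0$ for some $f\in\cF_x$. Put $\supp\chi=\{\beta\mid\chi(\g_\beta)\neq0\}$.

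\begin{lemma}\label{GIT}
\begin{enumerate}[(1)]
\item If $\chi$ is semistable, then so are its $L(k)$-conjugates, and $\nu_x\in\cone\supp\chi$.
\item If $\chi$ is not semistable, then $\nu_x\notin\cone\supp(\chi\circ\theta)$ for some product $\theta$ of elements $\exp\ad(ae_j)$ and $\exp\ad(af_j)$, with $a\in k$ and $j\in J$.
\item If $F\in\g[-1]$ and $(F|\cdot)$ is semistable, then the closure of $LF$ contains an element $F_0$ such that $[F_0^*,F_0]$ is a positive multiple of $h_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some monomial in root vectors of total weight $n\mu$ is nonzero at $\chi$.

(2) We use Kempf's theorem \cite[Section 4]{Ke} on actions of reductive groups on affine varieties over a perfect field $k$. It says that if the orbit closure of a $k$-point meets a closed invariant $k$-subvariety, then some one-parameter subgroup defined over $k$ has its limit in that subvariety. Let $L$ act on a line by $\mu$. Since $\chi$ is not semistable, the orbit closure of $(\chi,1)$ meets $V_x^*\times\{0\}$. Conjugate the resulting one-parameter subgroup into $T$ by $L(k)$. We obtain a conjugate $\chi'$ of $\chi$ and a cocharacter $\eta$ with $\mu(\eta)>0$ and $\beta(\eta)\leq0$ for $\beta\in\supp\chi'$. Finally, $L(k)$ is generated by root subgroups and $T(k)$, and $T(k)$ preserves supports.

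(3) By the Kempf-Ness theorem in the form \cite[Theorem 6.1]{Ki}, each orbit that is closed in the semistable locus meets the fibre of the moment map over the given character. Up to normalization, the moment map on $\g[-1]\cong V_x^*$ is $F\mapsto[F^*,F]$.
\end{proof}

\section{Modules induced from finite dimensional Lie algebras}

In this section we fix $x\in C^\circ$, $c\in\C$ and an associative algebra $B$ of coefficients. For a $B\otimes U(\fa_x)$-module $N$, put $\Ind N=U(\g)\otimes_{U(\p_x)}N$. This is a restricted module, and we define
\[
I_c(N)=\Ind N/(\Omega-c)\Ind N .
\]
We call $N$ \emph{semistable} if some $f\in\cF_x$ acts bijectively on it. Each $f\in\cF_x$ is a normal element of $U(\fa_x)$, so its kernel and image are submodules. Thus a simple $N$ is semistable as soon as $fN\neq0$ for some $f\in\cF_x$. We will prove the following.

\begin{theorem}\label{IND}
Let $N$ be a simple semistable $B\otimes U(\fa_x)$-module. Then $I_c(N)$ is a simple $B\otimes U(\g)$-module, and $I_c(N)^{\fk_x}=N$.
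\end{theorem}

The theorem rests on the next lemma, which has no counterpart in affine type.

\begin{lemma}\label{CENT}
Let $F\in\g[-1]$ be such that $(F|\cdot)$ is semistable. Then the centralizer of $F$ in $\g[<0]$ is $\C F$.
\end{lemma}

\begin{proof}
The dimension of the kernel of $\ad F$ on $\g[-r]$ is constant on $LF$ and can only grow on its closure. By Lemma \ref{GIT}(3) and a rescaling, we may therefore assume $[F^*,F]=h_\mu$. Write $F=\sum F_\beta$ with $F_\beta\in\g_{-\beta}$. Taking components in $\h$ gives $\mu=\sum\|F_\beta\|^2\beta$.

Let $y=\sum y_\beta\in\g[-r]$ commute with $F$, where $r>0$ and $y_\beta\in\g_{-\beta}$. Put
\[
q(y)=-\sum_\beta(\mu|\beta)\|y_\beta\|^2,\qquad \xi=\sum_\beta\langle y_\beta,F_\beta\rangle\beta .
\]
We have $(\mu|\beta)<0$ for every root with $\beta(x)>0$, so $q(y)>0$ unless $y=0$. The component of $[F^*,y]$ in $\h$ is $h_\xi$. Hence
\begin{equation}\label{NORM}
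0=\langle[F^*,[F,y]],y\rangle=\langle[h_\mu,y],y\rangle+\langle[F^*,y],[F^*,y]\rangle\geq q(y)+(\xi|\bar\xi).
\end{equation}
In particular, $\xi=0$ implies $y=0$. This settles the case $r\neq1$.

Let $r=1$. Write $\beta=\sum\beta_i\alpha_i$, $\mu=\sum m_i\alpha_i$ and $\xi=\sum m_iu_i\alpha_i$, which is possible since all $m_i>0$. Expanding the squares shows that
\begin{equation}\label{SQ}
(\xi|\bar\xi)=\sum_i(\mu|\alpha_i)m_i|u_i|^2-\sum_{i<j}(\alpha_i|\alpha_j)m_im_j|u_i-u_j|^2 .
\end{equation}
By the Cauchy-Schwarz inequality,
\[
m_i^2|u_i|^2=\Big|\sum_\beta\beta_i\langle y_\beta,F_\beta\rangle\Big|^2\leq m_i\sum_\beta\beta_i\|y_\beta\|^2 .
\]
As $(\mu|\alpha_i)\leq0$, the first sum in \eqref{SQ} is at least $-q(y)$. Now \eqref{NORM} gives
\[
\sum_{i<j}|(\alpha_i|\alpha_j)|\,m_im_j|u_i-u_j|^2\leq0 .
\]
Since $A$ is indecomposable, all $u_i$ equal one number $u$. The element $y-uF$ commutes with $F$ and has $\xi=0$. So $y=uF$.
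\end{proof}

\begin{lemma}\label{TOP}
Let $N$ be semistable. Then $N$ embeds in $I_c(N)$ with image $I_c(N)^{\fk_x}$, and every nonzero submodule of $I_c(N)$ meets $N$.
\end{lemma}

\begin{proof}
Choose a basis $y_j\in\g[-r_j]$ of $\fu=\g[<0]$, and let $y^j\in\g[r_j]$ be the dual basis. Give $y_{j_1}\cdots y_{j_n}\otimes v\in\Ind N$ the degree $(d,n)$, where $d=\sum_a(1+r_{j_a})$. Put $(d,n)\prec(d',n')$ if $d<d'$, or if $d=d'$ and $n>n'$. By \eqref{LF}, the degrees that occur are well ordered. Interchanging two factors produces only terms with smaller $d$. So we get a filtration of $\Ind N$ with associated graded space $S(\fu)\otimes N$.

Let $z\in\g[1+r]$ with $r>0$. Then
\[
z\,y_{j_1}\cdots y_{j_n}\otimes v=\sum_{S\subseteq\{1,\dots,n\}}\Big(\prod_{a\notin S}y_{j_a}\Big)z_S\otimes v,
\]
where $z_S$ is the iterated bracket of $z$ with the $y_{j_a}$, $a\in S$. Put $m=|S|$ and $e=\sum_{a\in S}r_{j_a}$, so that $z_S\in\g[1+r-e]$. The term indexed by $S$
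\begin{itemize}
\item is zero if $e<r$;
\item has degree $(d-m-e,n-m)$ if $r\leq e\leq1+r$;
\item has degree $(d-m-r,n-m+1)$ if $e>1+r$.
\end{itemize}
The largest possible degree is $(d-1-r,n-1)$, which occurs only for $m=1$ and $e=r$. So $z$ shifts the filtration by $(-1-r,-1)$, and on $S(\fu)\otimes N$ it induces
\[
\partial_z=\sum_{r_j=r}\frac{\partial}{\partial y_j}\otimes[z,y_j].
\]
In particular, an element of least degree in a nonzero submodule of $I_c(N)$ is killed by $\fk_x$.

There is $\Omega_0\in U(\g[0])$ such that $\Omega(u\otimes v)=u\otimes\Omega_0v+2\sum_{r_j\leq1}uy_j\otimes y^jv$. Thus $\Omega-c$ shifts the filtration by $(2,1)$ and induces multiplication by $2P$, where $P=\sum_{r_j=1}y_j\otimes y^j$.

Let $f\in\cF_x$ be bijective on $N$, so that $N$ is a module over $R=S(V_x)[f^{-1}]$. The maximal ideals of $R$ are given by semistable functionals $\chi=(F|\cdot)$, and the value of $P\in\g[-1]\otimes R$ at $\chi$ is $F\neq0$. Hence the $R$-modules
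\[
E_1=(\g[-1]\otimes R)/RP,\qquad E_r=\g[-r]\otimes R\quad(r>0,\ r\neq1)
\]
are projective. If $\Sigma$ denotes the symmetric algebra of $\bigoplus E_r$ over $R$, then $S(\fu)\otimes R\cong\Sigma[P]$. So $P$ is injective on $S(\fu)\otimes N$, and consequently the associated graded space of $I_c(N)$ is $\Sigma\otimes_RN$. In particular $N$ embeds in $I_c(N)$.

For $y\in\g[-r]$ and $z\in\g[1+r]$ we have $\chi([z,y])=(z|[y,F])$. Hence $\partial_z(P)=0$, and $y\mapsto(z\mapsto[z,y])$ defines a map $E_r\to\g[1+r]^*\otimes R$. By Lemma \ref{CENT}, this map is injective modulo every maximal ideal, so it has a left inverse. It follows that the Euler derivation of $\Sigma$ is a locally finite sum $\sum a_z\partial_z$ with $a_z\in\bigoplus E_r$. The common kernel of the $\partial_z$ on $\Sigma\otimes_RN$ is therefore $N$. The leading term of a $\fk_x$-invariant vector lies in this kernel, so the vector lies in $N$.
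\end{proof}

If $N$ is simple, Lemma \ref{TOP} shows that a nonzero submodule of $I_c(N)$ contains $N$, which generates $I_c(N)$. This proves Theorem \ref{IND}.

\begin{example}
Let $\beta\in Q_+$ have positive coefficients and satisfy $\beta(\alpha_i^\vee)<0$ for all $i$. Then $\beta$ is an imaginary root. Let $x$ minimize $\Phi$ on the simplex $\{x\in C\mid\beta(x)=1\}$. If $x'\in X^\circ$ and $\beta(x')=1$, then the conjugate $x^+\in C$ of $x'$ has $0<\beta(x^+)\leq1$, so
\[
\Phi(x')=\Phi(x^+)\geq\Phi(x^+/\beta(x^+))\geq\Phi(x).
\]
Hence $\nu_x$ and $\mu$ are positive multiples of $\beta$, and $L=T$. Each element of $\g_\beta$ is normal in $U(\fa_x)$ and has a power in $\cF_x$. So every simple module $N$ over the solvable algebra $\fa_x$ with $\g_\beta N\neq0$ gives simple $\g$-modules $I_c(N)$. Different $\beta$ give different points $x$.
\end{example}

\section{Modules over function fields}

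In this section we define the transformations that will bring a simple module to normal form. From now on, $k$ denotes a finitely generated field extension of $\C$, and $D(k)$ is the algebra generated by $k$ and its $\C$-linear derivations. A \emph{module over $k$} is a restricted $\g$-module with a commuting action of $D(k)$. Submodules are required to be stable under both actions. For $k=\C$ these are just the restricted $\g$-modules.

Let $R$ be a commutative algebra and $E$ a restricted $\g$-module with a commuting action of $R$. Then the completion
\[
\widehat\g_R=R\otimes(\n_-\oplus\h)\oplus\prod_{\alpha\in\Delta_+}R\otimes\g_\alpha
\]
acts on $E$. For a continuous $R$-linear automorphism $\theta$ of $\widehat\g_R$, let $E^\theta$ be $E$ with $z\in\g$ acting as $\theta(z)$. It is again restricted. We call $\theta$ \emph{elementary} if $\theta=\exp(-\ad ay)$, where $a\in R$ and $y\in\n_+\cup\{f_1,\dots,f_l\}$.

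Let $\theta$ be elementary. If a derivation $\partial$ of $R$ acts on $E$, obeying the Leibniz rule and commuting with $\g$, then $[\partial,\theta(z)]=-\partial(a)[y,\theta(z)]$. So $\partial+\partial(a)y$ commutes with the twisted action. We let $\partial$ act on $E^\theta$ by this operator. This rule respects brackets of derivations, and it is undone by $\theta^{-1}$.

Twisting by $\theta$ does not change the Casimir operator. Indeed, let $\Omega_u$ be the Casimir operator of the twist by $\exp(-u\ad ay)$, $u\in\C$. For $v\in E$, the vector $\Omega_uv$ is polynomial in $u$. Its derivative is $-a[y,\Omega_u]v$, which vanishes because the twist fixes $y$.

Let $M$ be a simple module over $k$. A \emph{gauge transformation} replaces $M$ by $M^\theta$, where $\theta$ is elementary over $k$. For $t\in\n_+$, put
\[
\widetilde M=(M[\tau])^{\exp(-\ad\tau t)},\qquad \zeta=\partial_\tau+t .
\]
The operators $\tau$ and $\zeta$ commute with $\g$ and $D(k)$ on $\widetilde M$, and $[\zeta,\tau]=1$. We regard $-\tau$ as $\partial_\zeta$. Subspaces of $M[\tau]$ stable under $\tau$ and $\partial_\tau$ have the form $M_1[\tau]$, so $\widetilde M$ is simple for the joint action of $\g$, $D(k)$, $\zeta$ and $\partial_\zeta$. Its primary components over $k[\zeta]$ are submodules. So there are two cases, and in each we define the \emph{Laplace transform} $\cL M$, which is a module over a field $k'$.
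\begin{itemize}
\item If $\widetilde M$ is torsion-free over $k[\zeta]$, put $p=0$, $k'=k(\zeta)$ and $\cL M=k'\otimes_{k[\zeta]}\widetilde M$.
\item If $\widetilde M$ is $p$-primary for a monic irreducible $p\in k[\zeta]$, put $k'=k[\zeta]/(p)$ and $\cL M=\ker p$.
\end{itemize}
In the second case, the extension to $k'$ of a derivation $\partial$ of $k$ acts by $\partial+\partial_\zeta\circ q$, where $\partial(p)+q\,dp/d\zeta\equiv0\pmod p$. By Kashiwara's lemma \cite[Theorem 1.6.1]{HTT}, taking $\ker p$ is an equivalence from $p$-primary modules to modules over $k'$. Its inverse is $E'\mapsto j_*E'=\bigoplus_{n\geq0}\tau^nE'$. In the first case we put $j_*E'=E'$.

To go back, let $E'$ be any module over $k'$. On $(j_*E')^{\exp\ad\tau t}$ the operator $\zeta-t$ commutes with $\g$ and $D(k)$, and $[\zeta-t,\tau]=1$. Its kernel is a module over $k$, which we denote by $\cL^\flat E'$.

A \emph{transform} $\Psi M$ of $M$ is the result of a finite sequence $\Psi$ of gauge and Laplace transformations. The sequence records each $\theta$ and each pair $(t,p)$. Let $\Psi^\flat$ be the functor that applies the corresponding $\theta^{-1}$ and $\cL^\flat$ in reverse order.

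\begin{proposition}\label{BACK}
Let $M$ be a simple module over $k$ on which $\Omega=c\in\C$. Then $\Psi M$ is simple, $\Omega=c$ on $\Psi M$, and $M$ is the unique simple submodule of $\Psi^\flat\Psi M$.
\end{proposition}

\begin{proof}
The first two claims follow from the discussion above. For the last, it suffices to show that if $\cL M$ is an essential submodule of $E'$, then $M$ is essential in $\cL^\flat E'$. In both cases $\widetilde M$ is essential in $j_*E'$. Let $E_1$ be a nonzero submodule of $\cL^\flat E'$. Then $\sum\tau^nE_1\cong E_1[\tau]$ is a nonzero submodule of $j_*E'$, so it contains $\widetilde M=M[\tau]$. Taking kernels of $\zeta-t$ gives $M\subseteq E_1$.
\end{proof}

Let $x\in C^\circ$, and let $\chi:V_x\to k$ be linear. A \emph{$\chi$-vector at $x$} is a nonzero vector $v$ with $\fk_xv=0$ and $yv=\chi(y)v$ for all $y\in V_x$. We call it \emph{semistable} if $\chi$ is.

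\begin{lemma}\label{EIG}
Let $M$ be a simple module over $k$ with $M^{\fk_x}\neq0$. Then some transform of $M$ contains a $\chi$-vector at $x$, where $f(\chi)\neq0$ for every $f\in S(V_x)$ that is injective on $M^{\fk_x}$.
\end{lemma}

\begin{proof}
We apply the Laplace transformations along a basis $t_1,t_2,\dots$ of $V_x$ in turn. For $t\in V_x$, the automorphism $\exp(-\ad\tau t)$ preserves the completion of $\fk_x$ and fixes $V_x$ modulo it. So $\widetilde M^{\fk_x}=M^{\fk_x}[\tau]$, with the action of $V_x$ unchanged. In particular, $f$ remains injective on the invariants after each step.

Suppose $0\neq v\in M^{\fk_x}$ and $t_jv\in kv$ for $j<i$. Take $t=t_i$ and view $v$ in $\widetilde M$, where $t_iv=\zeta v$. If $p=0$, then $v$ is a common eigenvector of $t_1,\dots,t_i$ in $\cL M$. If $p\neq0$, the last nonzero vector in the sequence $v,pv,p^2v,\dots$ is one.
\end{proof}

\begin{lemma}\label{REC}
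Let $M$ be a simple module over $k$ with $\Omega=c$, containing a $\chi$-vector at $x$. Extend $\chi$ to $\g[\geq1]$ by zero on $\fk_x$.
\begin{enumerate}[(1)]
\item Each vector of $M$ is killed by all sufficiently long products of the operators $y-\chi(y)$, $y\in\g[\geq1]$.
\item If $\chi$ is semistable, then $N=M^{\fk_x}$ is a simple semistable $D(k)\otimes U(\fa_x)$-module, and $M\cong I_c(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that the vectors $v$ with this property form a submodule. They are stable under $D(k)$, because $[\partial,y-\chi(y)]\in k$. For $z\in\g$, apply a long product to $zv$ and move its factors past $z$. In each resulting term, either many factors act on $v$, or many are bracketed with $z$. In the first case the term vanishes by assumption. In the second, the bracket lies in $\g[\geq r]$ with $r$ large, and this ideal of $\g[\geq1]$ kills $kU(\g[\geq1])v$.

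(2) Take $f\in\cF_x$ with $f(\chi)\neq0$, and let $N'$ be a nonzero submodule of $N$. By (1), $f-f(\chi)$ is locally nilpotent on $N'$, so $N'$ is semistable. The natural map $I_c(N')\to M$ is onto, and it is injective by Lemma \ref{TOP}. The same lemma gives $N'=M^{\fk_x}$.
\end{proof}

\section{Modules for Kac-Moody algebras of indefinite type}

In this section we prove our main result. Grading $\g$ by the coefficient of $\alpha_i$ gives a decomposition $\g=\fu_i^-\oplus\fl_i\oplus\fu_i$, where $\fl_i\oplus\fu_i$ is a maximal parabolic subalgebra. A simple module with a nonzero $\fu_i$-invariant vector is a quotient of a module parabolically induced from $\fl_i$.

\begin{theorem}\label{MAIN}
Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra of indefinite type. Let $M$ be a simple restricted $\g$-module, and let $c$ be the scalar by which $\Omega$ acts. Then exactly one of the following holds.
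\begin{enumerate}[(a)]
\item Some transform of $M$ has a nonzero $\fu_i$-invariant vector for some $i$.
\item Some transform $\Psi M$, over a field $k$, is isomorphic to $I_c(N)$, where $x\in C^\circ$ and $N$ is a simple semistable $D(k)\otimes U(\fa_x)$-module.
\end{enumerate}
In case (b), the point $x$ depends only on $M$, and $M$ is the unique simple submodule of $\Psi^\flat I_c(N)$.
\end{theorem}

We begin with existence.

\begin{lemma}\label{EXIST}
If (a) fails, then some transform of $M$ contains a semistable vector.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of $x\in C^\circ$ for which some transform of $M$ has a nonzero $\fk_x$-invariant vector. Since $M$ is restricted, $\rho^\vee/n\in\mathcal X$ for large $n$. If $\alpha_i(x)>1$, then $\fu_i\subseteq\fk_x$. As (a) fails, $\mathcal X$ is bounded.

Take a convergent sequence $x_n\to x$ with $x_n\in\mathcal X$ and $\Phi(x_n)\to\inf_{\mathcal X}\Phi$. By Lemma \ref{PHI}(1), $\Phi(x)\leq\inf_{\mathcal X}\Phi$ and $x\in C^\circ$. By \eqref{LF}, only finitely many positive roots take a value $\leq1$ at some $x_n$. So $\fk_x\subseteq\fk_{x_n}$ for large $n$. Hence $x\in\mathcal X$, and $x$ minimizes $\Phi$ on $\mathcal X$.

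By Lemma \ref{EIG}, some transform of $M$ contains a $\chi$-vector $v$ at $x$. Suppose $\chi$ is not semistable. By Lemma \ref{GIT}(2), after further gauge transformations we have $\nu_x\notin\cone\supp\chi$. Choose $\eta\in\mathbb A$ with $\nu_x(\eta)>0$ and $\beta(\eta)\leq0$ for $\beta\in\supp\chi$. Put $x'=x+\varepsilon\eta$ with $\varepsilon>0$ small. Then $\Phi(x')<\Phi(x)$.

By \eqref{LF}, every root with $\alpha(x)<1$ satisfies $\alpha(x')<1$. So a root with $\alpha(x')>1$ either has $\alpha(x)>1$, or has $\alpha(x)=1$ and lies outside $\supp\chi$. Hence $\fk_{x'}v=0$. Choose $w\in W$ with $wx'\in C^\circ$. It is represented by a product of elementary automorphisms, so $wx'\in\mathcal X$. This contradicts the minimality of $\Phi(x)$.
\end{proof}

For uniqueness we need a property that survives all transformations. Until the end of Lemma \ref{UNI}, we fix distinct points $x,x'\in C^\circ$ with $\Phi(x')\leq\Phi(x)$.

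For a bounded complex $E$ of restricted $\g$-modules, let $\CE(E)=E\otimes\Lambda^\bullet\fk_{x'}^\vee$ be the total Chevalley-Eilenberg complex, where $\fk_{x'}^\vee$ is the graded dual of $\fk_{x'}$. Below, $K$ runs over fields of finite transcendence degree over $\C$, and $G(K)$ is the group generated by the elementary automorphisms of $\widehat\g_K$. We call $E$ \emph{null} if $\CE((K\otimes E)^\theta)$ is acyclic for all $K$ and all $\theta\in G(K)$. This property is preserved by quasi-isomorphisms and cones, and by direct sums and filtered colimits of uniformly bounded complexes.

Let $R$ be $k$ or $\C[\tau]$, and suppose $R$ acts on $E$, commuting with $\g$. Every restricted $R\otimes U(\g)$-module is a quotient of a sum of the $R$-free restricted modules $R\otimes U(\g)/U(\g)\fk_{\rho^\vee/n}$. So $E$ has a bounded resolution $E^\sharp$ by $R$-flat restricted modules. For a homomorphism of $\C$-algebras $\pi:R\to K$, put $E_\pi=K\otimes_RE^\sharp$.

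\begin{lemma}\label{FIB}
The complex $E$ is null if and only if $\CE(E_\pi^\theta)$ is acyclic for all $\pi:R\to K$ and $\theta\in G(K)$. Consequently, twisting by an elementary automorphism over $R$ preserves null complexes.
\end{lemma}

\begin{proof}
The complex $Y=\CE((K\otimes E^\sharp)^\theta)$ consists of flat modules over $K\otimes R$, which is a regular Noetherian ring of finite dimension. We claim that $Y$ is acyclic if and only if its fibres over all residue fields are.

If $Y$ is acyclic, its cycles are syzygies of arbitrarily high order, hence flat, so all fibres are acyclic. If $Y$ is not acyclic, a prime filtration of the ring gives a prime $\fq$ such that $Y/\fq Y$ is not acyclic. Take $\fq$ maximal with this property. For $a\notin\fq$ the complex $Y/(\fq,a)Y$ is acyclic, again by a prime filtration, so $a$ is bijective on the cohomology of $Y/\fq Y$. Hence the fibre at $\fq$ is not acyclic. This proves the claim.

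Every fibre has the form $\CE(E_\pi^\theta)$ over its residue field. Conversely, $\CE(E_\pi^\theta)$ is the fibre at the map $K\otimes R\to K$ given by $\pi$. This proves the criterion. Finally, twisting $E$ by $\exp(-\ad ay)$ twists $E_\pi$ by $\exp(-\ad\pi(a)y)\in G(K)$.
\end{proof}

\begin{lemma}\label{NULL}
Let $M'$ be a simple module over $k$ with $\Omega=c$, containing a semistable $\chi$-vector at $x$. Then $M'$ is null.
\end{lemma}

\begin{proof}
We use Lemma \ref{FIB} with $R=k$. Put $E=K\otimes_kM'$, and let $\theta\in G(K)$. We may assume that $K$ is algebraically closed. Then $K\cong\C$ as an abstract field, and $\g$ is defined over $\mathbb Q$. So the Bruhat decomposition of the complete Kac-Moody group \cite[Sections 6.1 and 6.2]{Ku} gives $\theta=b\dot wb'$. Here $b,b'$ lie in the complete Borel subgroup and $\dot w$ represents some $w\in W$.

The complex $\CE(E^\theta)$ consists of continuous cochains on the completion of $K\otimes\fk_{x'}$, and $b'$ preserves this completion. So we may assume $b'=1$. The element $b$ preserves the completions of $\g[\geq1]$ and $\fk_x$, and it acts on $K\otimes V_x$ through $L(K)$. Thus $\chi'=\chi\circ b$ is semistable.

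We have $wx'\neq x$ and $\Phi(wx')\leq\Phi(x)$, so $\nu_x(wx'-x)>0$ by Lemma \ref{PHI}(2). By Lemma \ref{GIT}(1), some $\beta\in\supp\chi'$ satisfies $\beta(wx')>\beta(x)=1$. Take $y\in\g_\beta$ with $\chi'(y)\neq0$. Then $y'=\dot w^{-1}y$ lies in $K\otimes\fk_{x'}$.

By Lemma \ref{REC}(1), $y'-\chi'(y)$ is locally nilpotent on $E^\theta$. Also, $y'$ is locally nilpotent on $K\otimes\Lambda^\bullet\fk_{x'}^\vee$. So $y'$ acts invertibly on $\CE(E^\theta)$. By Cartan's formula this action is homotopic to zero, so the complex is acyclic.
\end{proof}

\begin{lemma}\label{UNI}
If some transform of $M$ contains a semistable vector at $x$, then no transform of $M$ has a nonzero $\fk_{x'}$-invariant vector.
\end{lemma}

\begin{proof}
We first go backwards along the given sequence and show that each module $M_1$ in it embeds in a null module over the same field. The last module is null by Lemma \ref{NULL}, and gauge transformations are covered by Lemma \ref{FIB}. Suppose $\cL M_1\subseteq E'$ with $E'$ null. As a $\g$-module, $j_*E'$ is a direct sum of copies of $E'$. So $(j_*E')^{\exp\ad\tau t}$ is null by Lemma \ref{FIB}, and it contains $M_1[\tau]\supseteq M_1$. Hence $M$ embeds in a null module.

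Next we go forwards along an arbitrary sequence. We claim that each transform $M_1$, over a field $k$, embeds as a $k\otimes U(\g)$-module in $H^0(E)$. Here $E$ is a bounded null complex of restricted $k\otimes U(\g)$-modules, placed in degrees $\geq0$. This holds for $M$, and gauge transformations preserve it.

For a Laplace transformation, form $\widetilde E=(E[\tau])^{\exp(-\ad\tau t)}$. It is null, $k[\zeta]$ acts on it, and $\widetilde M_1\subseteq H^0(\widetilde E)$. If $p=0$, we take $k(\zeta)\otimes_{k[\zeta]}\widetilde E$, which is a filtered colimit of copies of $\widetilde E$. If $p\neq0$, let $a\in k'$ be the class of $\zeta$. We take the cone of $\zeta-a$ on $k'\otimes_k\widetilde E$, shifted to start in degree $0$. Its $H^0$ contains the kernel of $\zeta-a$ on $k'\otimes_k\widetilde M_1$. This kernel is isomorphic to $\cL M_1$ because $p$ is separable. The claim follows.

Finally, $M_1^{\fk_{x'}}\subseteq H^0(E)^{\fk_{x'}}=H^0(\CE(E))=0$.
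\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Lemmas \ref{EXIST} and \ref{REC}, at least one of (a) and (b) holds. Assume (b). Proposition \ref{BACK} recovers $M$ from $I_c(N)$. By Theorem \ref{IND} and Lemma \ref{EIG}, some transform of $M$ contains a semistable vector at $x$. If (b) held for two different points, Lemma \ref{UNI} would give a contradiction on taking for $x$ the one with the larger value of $\Phi$, or either one if the values agree.

Suppose that (a) also holds. Then some transform has a nonzero vector killed by $\fu_i$ and by all $\g_\alpha$ with $\hgt\alpha>n$. Define $x'$ by $\alpha_j(x')=1/n+r\delta_{ij}$ with $r>0$. This vector is killed by $\fk_{x'}$. Every $w\delta$ involves $\alpha_i$, so $\Phi(x')\leq e^{-r}\Phi(\rho^\vee/n)$. For large $r$ this is less than $\Phi(x)$, which contradicts Lemma \ref{UNI}.
\end{proof}

Combining Theorems \ref{IND} and \ref{MAIN}, we obtain the isomorphisms among the modules of Section 3.

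\begin{corollary}
Let $x,x'\in C^\circ$, and let $N$ and $N'$ be simple semistable modules over $\fa_x$ and $\fa_{x'}$. Then $I_c(N)\cong I_{c'}(N')$ if and only if $x=x'$, $c=c'$ and $N\cong N'$. None of these simple modules is a quotient of a module parabolically induced from some $\fl_i$.
\end{corollary}

\section{Modules for Kac-Moody algebras of strictly hyperbolic type}

In this section we assume that $A$ is \emph{strictly hyperbolic}, that is, all its proper principal submatrices are of finite type. This includes every matrix $\left(\begin{smallmatrix}2&-r\\-s&2\end{smallmatrix}\right)$ with $rs>4$. Each $\fl_i$ is now a finite dimensional reductive Lie algebra.

Let $N$ be a simple $D(k)\otimes U(\fl_i)$-module, with $\fu_i$ acting by zero. The module $U(\g)\otimes_{U(\fl_i\oplus\fu_i)}N$ is graded by the coefficient of $\alpha_i$, with $N$ in degree $0$. Let $L_i(N)$ be its quotient by the largest graded submodule that meets $N$ trivially. Each nonzero vector of $L_i(N)$ is sent to a nonzero vector of $N$ by a homogeneous element of $U(\fu_i)$, so $L_i(N)$ is simple.

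\begin{theorem}\label{HYP}
Let $\g$ be a symmetrizable Kac-Moody algebra of strictly hyperbolic type. Then every simple restricted $\g$-module is the unique simple submodule of $\Psi^\flat L_i(N)$ or of $\Psi^\flat I_c(N)$. Here $N$ is a simple $D(k)\otimes U(\fl_i)$-module in the first case, and a simple semistable $D(k)\otimes U(\fa_x)$-module in the second.
\end{theorem}

By Theorem \ref{MAIN} and Proposition \ref{BACK}, this follows from the next lemma.

\begin{lemma}
Let $M$ be a simple module over $k$ with $\Omega=c$ and $M^{\fu_i}\neq0$. Then $M\cong L_i(N)$ for a simple $D(k)\otimes U(\fl_i)$-module $N$.
\end{lemma}

\begin{proof}
Let $W_i$ be the Weyl group of $\fl_i$, and let $\rho\in\h^*$ satisfy $\rho(\alpha_j^\vee)=1$ for all $j$. Identify the center $Z$ of $U(\fl_i)$ with $\C[\h^*]^{W_i}$, so that $z\in Z$ acts on a highest weight vector of weight $\lambda-\rho$ by $z(\lambda)$.

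Choose $v\in M^{\fu_i}$ whose annihilator $\fq$ in $Z$ is prime. The zero set of $\fq$ in $\h^*$ is $W_iY$ for an irreducible variety $Y$. On $M^{\fu_i}$, the operator $\Omega$ acts as the element $(\lambda|\lambda)-(\rho|\rho)$ of $Z$. So $(\lambda|\lambda)$ is constant on $Y$. Put $N=D(k)U(\fl_i)v$. Then $\fq N=0$ and $M=U(\fu_i^-)N$.

We claim that $v\notin\fu_i^-M$. Otherwise $v$ lies in a quotient of the $\fl_i$-module $E\otimes N$, where $E$ is a finite sum of graded components of $U(\fu_i^-)$ of negative degree. The module $E$ is finite dimensional. We use Kostant's theorem (\cite{Ko1}, \cite[Theorem 2.5]{BG}). It says that $z\in Z$, acting on $E\otimes N$, is a root of the polynomial
\[
\prod_\gamma\big(X-z(\lambda+\gamma)\big)\in Z[X].
\]
Here $\gamma$ runs over the weights of $E$ with multiplicity, and the coefficients act on $N$. So if $z$ vanishes on the closed $W_i$-stable set $\bigcup_\gamma(W_iY+\gamma)$, then $z^{\dim E}v=0$, and $z\in\fq$. Hence $Y$ lies in this set, and $Y=wY+\gamma$ for some $w\in W_i$ and some $\gamma$.

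Let $m$ be the order of $w$. Iterating gives $Y=Y+\beta$, where $\beta=\sum_{j<m}w^j\gamma\in Q$. The coefficient of $\alpha_i$ in $\beta$ is negative, so $\beta\neq0$. Since $(\lambda|\lambda)$ is constant on $Y$, we get $(\beta|\beta)=0$. In hyperbolic type, a nonzero isotropic element of $Q$ is a root, and an isotropic root is conjugate to one supported on an affine subdiagram \cite[Propositions 5.10 and 5.7]{Ka}. There is no such subdiagram, which proves the claim.

Thus $M/\fu_i^-M\neq0$. Consider the composite
\[
\varphi:U(\g)\otimes_{U(\fl_i\oplus\fu_i)}N\longrightarrow M\longrightarrow M/\fu_i^-M .
\]
As $M$ is simple, the kernel of the first map is $\{\xi\mid\varphi(U(\g)\xi)=0\}$. This kernel is graded, because $\varphi$ vanishes in all nonzero degrees. So $M$ is graded, with $N$ in degree $0$. A nonzero submodule $N'$ of $N$ generates a submodule of $M$ whose degree $0$ part is $N'$, so $N'=N$. Hence $N$ is simple and $M\cong L_i(N)$.
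\end{proof}

\end{document}
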